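\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\Fl}{\mathcal F}
\newcommand{\Waf}{W_{\rm af}}
\newcommand{\y}{{\bf y}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathfrak i}

\title[Tilted and affine Richardson varieties]{Tilted Richardson Varieties and the Affine Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
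The rational curves of least degree joining two opposite Schubert varieties of a flag variety $G/B$ sweep out a tilted Richardson variety. We show that, in every Lie type, this variety is isomorphic to a Richardson variety of the affine flag variety. The starting point is the imbedding of finite Bruhat chains into an affine Bruhat graph used by Benedetti and Bergeron. We apply it to the quantum Bruhat graph and carry it from chains to varieties. It follows that tilted Richardson varieties are normal and Cohen--Macaulay, with rational singularities, and that each has a totally nonnegative part which is a regular CW complex homeomorphic to a closed ball. In type $A$ we prove that this ball is cut out by the signs of the Pl\"ucker coordinates.
\end{abstract}

\maketitle

\section{Introduction}

A product of two Schubert classes is best understood through a variety that represents it. In the ordinary cohomology of a flag variety this is a Richardson variety, and its geometry is well known. It is normal and Cohen--Macaulay, it has rational singularities, and its totally nonnegative part is a regular CW complex homeomorphic to a ball~\cite{GKL}. In quantum cohomology the corresponding object is a two-point curve neighborhood, the union of the rational curves of a given degree that meet two opposite Schubert varieties. One would like to know which of these properties survive.

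For Grassmannians, and more generally for cominuscule spaces, curve neighborhoods are projections of ordinary Richardson varieties~\cite{KLS,BCMP18}, and this determines their singularities. The argument rests on a ``quantum equals classical'' construction that is not available for complete flag varieties. There, each pair $u,v$ in the Weyl group has a unique least degree~\cite{FW,Pos}. In type $A$, Gao, Gao and Gao~\cite{GGG1,GGG2} introduced the \emph{tilted Richardson variety} $\T_{u,v}$ and identified it with the curve neighborhood of that degree. They proved that it is irreducible, stratified it by the tilted Bruhat intervals of~\cite{BFP}, and constructed a totally nonnegative part that is a CW complex. As far as we know, three questions have remained open: what the singularities of $\T_{u,v}$ are, whether the regularity theorem of~\cite{GKL} has a tilted version, and whether the theory extends to the other Lie types. We answer all three.

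Our method comes from another problem. To compare Schubert polynomials with dual $k$-Schur functions, Benedetti and Bergeron~\cite{BB} place a finite permutation in one window of an affine permutation. The chains of a finite interval then become chains of the affine Bruhat graph, and the periodic copies of the window account for additional chains. We use these copies to hold the edges of the quantum Bruhat graph that decrease length: in type $A$, such an edge becomes an ordinary cover that passes from one window to the next. We proceed in three steps.

\smallskip
\noindent{\bf (I)} We lift a tilted interval $[u,v]$ to an interval $[x,y]$ of the affine Weyl group. We prove that setting the loop variable equal to $1$ gives an isomorphism from the affine Richardson variety $R_{x,y}$ onto $\T_{u,v}$, compatible with the strata (Theorem~\ref{thm:main}). This holds in all Lie types.

\smallskip
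\noindent{\bf (II)} We transfer theorems on Kac--Moody flag varieties along this isomorphism. Thus $\T_{u,v}$ is normal and Cohen--Macaulay with rational singularities, and it computes the $K$-theoretic Gromov--Witten invariants of least degree (Corollary~\ref{cor:sing}). It also contains a regular CW ball with one cell in each stratum (Corollary~\ref{cor:ball}).

\smallskip
\noindent{\bf (III)} In type $A$ we show that this ball consists of the flags in $\T_{u,v}$ whose cyclically shifted Pl\"ucker coordinates are nonnegative (Theorem~\ref{thm:plucker}). For $u\le v$ this recovers the agreement of Lusztig and Pl\"ucker positivity for complete flags~\cite{BK,Bor}.

\smallskip
Several earlier results are close to ours. The relation between quantum Bruhat edges and affine covers is due to Lam and Shimozono~\cite{LS} (see also~\cite{LNSSS}), and the lifting of \emph{posets} in (I) follows directly from their work. Affine models for projected Richardson varieties appear in~\cite{KLS,HL}, and trigonometric zastava spaces are identified with open affine Richardson varieties in~\cite{FKRD}. Kato~\cite{Kato} proved that Richardson varieties in spaces of quasi-maps are normal. His varieties parametrize curves, whereas $\T_{u,v}$ is the locus that the curves sweep out, and we do not use his theorem. Our results concern the least degree only. For partial flag varieties we obtain just a birational statement (Corollary~\ref{cor:GP}).

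Sections~\ref{sc:tilted} and~\ref{sc:affine} collect what we need on the finite and the affine side. In Section~\ref{sc:loop} we translate the quantum Bruhat graph into linear algebra in a loop module. Section~\ref{sc:imbed} contains the imbedding, and Section~\ref{sc:tnn} treats total positivity.

\section{Tilted Richardson Varieties}\label{sc:tilted}

Let $G$ be a simple, simply connected complex algebraic group, with opposite Borel subgroups $B,B^-$, torus $T=B\cap B^-$, Weyl group $W$ and positive roots $\Phi^+$. We write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, $2\rho$ for the sum of the positive roots, and $Q^\vee$ for the coroot lattice. For $\gamma\in Q^\vee$ put $\gamma_i=\langle\omega_i,\gamma\rangle$. We write $\gamma\le\gamma'$ if $\gamma_i\le\gamma'_i$ for all $i$.

\subsection{The quantum Bruhat graph.}
This directed graph has vertex set $W$. For $\alpha\in\Phi^+$ there is an edge $w\to ws_\alpha$ of weight $0$ if $\ell(ws_\alpha)=\ell(w)+1$, and one of weight $\alpha^\vee$ if $\ell(ws_\alpha)=\ell(w)+1-\langle2\rho,\alpha^\vee\rangle$. The weight of a path is the sum of the weights of its edges. Note that $w\to ws_j\to w$ is always a cycle, of weight $\alpha_j^\vee$.

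\begin{proposition}[\cite{BFP,Pos}]\label{prop:pos}
For all $u,v\in W$ there is a path from $u$ to $v$. All shortest paths have the same weight $d(u,v)$, and every path from $u$ to $v$ has weight at least $d(u,v)$.
\end{proposition}

A path of weight $d$ from $u$ to $v$ has $\ell(v)-\ell(u)+\langle 2\rho,d\rangle$ edges. We denote this number by $\ell(u,v)$ when $d=d(u,v)$. The \emph{tilted interval} $[u,v]$ is the set of vertices on shortest paths from $u$ to $v$, that is,
$$[u,v]=\{w\in W:\ d(u,w)+d(w,v)=d(u,v)\}.$$
It is ordered by $w\le_u w'$ if $d(u,w)+d(w,w')=d(u,w')$.

\subsection{Curve neighborhoods.}
In $X=G/P$, let $X^u$ and $X_v$ be the closures of $B^-uP/P$ and $BvP/P$. For a degree $d$, consider the space of stable maps
$$M_d(u,v)={\rm ev}_1^{-1}(X^u)\cap{\rm ev}_2^{-1}(X_v)\subseteq\overline M_{0,3}(X,d).$$

\begin{proposition}[{\cite[\S3]{BCMP13}}]\label{prop:GW}
If $M_d(u,v)$ is not empty, then it is irreducible and has rational singularities.
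\end{proposition}

By Kleiman transversality it has the expected dimension, and its general point is a map from $\PP^1$ that sends the first two marked points to the open cells of $X^u$ and $X_v$. For $X=G/B$ degrees are elements of $Q^\vee$, and the least degree for which $M_d(u,v)$ is nonempty is $d(u,v)$~\cite{FW,Pos}. In that degree its dimension is $\ell(u,v)$.

\begin{definition}
The {\sl tilted Richardson variety} is $\T_{u,v}={\rm ev}_3(M_{d(u,v)}(u,v))\subseteq G/B$, with its reduced structure.
\end{definition}

In type $A$ this agrees with the definition by rank conditions~\cite{GGG2}. If $u\le v$, then $d(u,v)=0$ and $\T_{u,v}=X^u\cap X_v$.

\begin{example}\label{ex:one}
Let $G=SL_3$, $u=231$ and $v=123$. The shortest paths are
$$231\xrightarrow{\ 0\ }321\xrightarrow{\alpha_1^\vee+\alpha_2^\vee}123
\qquad\text{and}\qquad
231\xrightarrow{\ \alpha_2^\vee\ }213\xrightarrow{\ \alpha_1^\vee\ }123 .$$
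Hence $d(u,v)=\alpha_1^\vee+\alpha_2^\vee$ and $[u,v]$ is a diamond, although $X^u\cap X_v$ is empty.
\end{example}

\section{The Affine Flag Variety}\label{sc:affine}

\subsection{Affine Richardson varieties.}
Put
$$I=\{b\in G[[z]]: b(0)\in B\},\qquad I^-=\{b\in G[z^{-1}]: b(\infty)\in B^-\},$$
and let $\Fl=G((z))/I$. This is the flag variety of an affine Kac--Moody group~\cite[Ch.~13]{Kum}. Its Weyl group is $\Waf=W\ltimes Q^\vee$, and we represent $x=wt_\gamma$ by $\dot x=\dot wz^{-\gamma}$. Let $\widetilde T=T\times\C^*$, where $\C^*$ rescales $z$, and let $\delta$ be the weight of $z$. Then $x\lambda=w\lambda-\langle\lambda,\gamma\rangle\delta$ for a weight $\lambda$ of $T$. We write $s_a$ and $\alpha_a$ for the affine simple reflections and roots, including $a=0$.

For $x\le y$ in $\Waf$, let $R^\circ_{x,y}=(I^-xI/I)\cap(IyI/I)$ and let $R_{x,y}$ be its closure, with the reduced structure. It is the disjoint union of the $R^\circ_{x',y'}$ with $x\le x'\le y'\le y$.

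\begin{theorem}[\cite{KS}]\label{thm:KS}
The projective variety $R_{x,y}$ is irreducible of dimension $\ell(y)-\ell(x)$, normal and Cohen--Macaulay. It carries a $\mathbb Q$-divisor that makes it a Kawamata log terminal, log Fano pair. In particular it has rational singularities.
\end{theorem}

We also use some standard facts about the torus action~\cite{Kum}. The $\widetilde T$-fixed points of $R_{x,y}$ are the elements of $[x,y]$. Each has a $\widetilde T$-stable affine neighborhood that is contracted to it by a one-parameter subgroup. Each irreducible $\widetilde T$-stable curve is a $\PP^1$ joining two fixed points $x'$ and $s_\beta x'$, where $\beta$ is a real affine root, and its tangent weights there are $\pm\beta$.

\subsection{Lifting tilted intervals.}
We call $\mu\in Q^\vee$ \emph{deep} if all $\langle\alpha_j,\mu\rangle$ are sufficiently large. The bound may depend on $G$ and on finitely many elements fixed beforehand. For regular dominant $\mu$ we have
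\begin{equation}\label{eq:length}
\ell(w_1t_\mu w_2^{-1})=\ell(w_1)+\langle2\rho,\mu\rangle-\ell(w_2).
\end{equation}

\begin{proposition}[{\cite[Prop.~4.4]{LS}; see~\cite{Mil} for this form}]\label{prop:LS}
For deep $\mu$, the elements covered by $w_1t_\mu w_2^{-1}$ are exactly the $w_1't_{\mu-\kappa}w_2^{-1}$ for edges $w_1'\to w_1$ of weight $\kappa$, and the $w_1t_{\mu-\kappa}(w_2')^{-1}$ for edges $w_2\to w_2'$ of weight $\kappa$.
\end{proposition}

For $x=wt_\gamma$ and $y=w't_{\gamma'}$, write $x\preceq y$ if $\gamma'-\gamma\ge d(w,w')$. We call $(x,y)$ a \emph{minimal pair} if equality holds. Equivalently, $x\preceq y$ and $xt_{\alpha_j^\vee}\not\preceq y$ for every $j$.

\begin{proposition}\label{prop:lift}
Let $\mu$ be deep.
\begin{enumerate}
\item For fixed $x,y\in\Waf$, we have $x\preceq y$ if and only if $xt_\mu\le yt_\mu$.
\item The map $w\mapsto\tilde w=wt_{\mu+d(u,w)}$ is an isomorphism from $[u,v]$ onto the Bruhat interval $[\tilde u,\tilde v]$. If $w\le_uw'$, then $(\tilde w,\tilde w')$ is a minimal pair.
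\end{enumerate}
\end{proposition}

\begin{proof}
The length of a saturated chain from $yt_\mu$ down to $xt_\mu$ does not depend on $\mu$, so Proposition~\ref{prop:LS} applies at each of its steps. The left factors trace a path from $w$ to $w'$, the right factors trace a closed path at the identity, and the two weights add up to $\gamma'-\gamma$. Hence $x\preceq y$. Conversely, if $x\preceq y$, we can append cycles $w'\to w's_j\to w'$ to a shortest path until its weight is $\gamma'-\gamma$. The resulting path lifts to a saturated chain. This proves (1).

For a chain from $\tilde v$ down to $\tilde u$ the total weight is $d(u,v)$. So the first path is a shortest one, and the closed path has weight $0$. Edges of weight $0$ increase length, so the closed path is empty. Thus $[\tilde u,\tilde v]$ consists of the $\tilde w$, and the rest of (2) follows from (1) and Proposition~\ref{prop:pos}.
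\end{proof}

By (1), the order $\preceq$ inherits the lifting property of the Bruhat order for left multiplication by simple reflections. Moreover, $s_ax\succ x$ exactly when $x^{-1}\alpha_a$ has positive finite part. Therefore
\begin{equation}\label{eq:sign}
s_ax\succ x\quad\Longrightarrow\quad\langle x\omega_i,\alpha_a^\vee\rangle\ge0\ \text{ for all } i.
\end{equation}

\begin{example}\label{ex:two}
For $SL_n$, extend the standard basis of $\C^n$ by $e_{j-n}=ze_j$. Then $wt_\mu$ is the affine permutation with main window $[w(1)+n\mu^{(1)},\dots,w(n)+n\mu^{(n)}]$, where the $\mu^{(j)}$ are the usual coordinates of $\mu$. With $\mu=(N,0,-N)$, the interval of Example~\ref{ex:one} lifts to
$$\begin{array}{ll}
231\mapsto[2+3N,\ 3,\ 1-3N],\qquad&321\mapsto[3+3N,\ 2,\ 1-3N],\\
213\mapsto[2+3N,\ 4,\ -3N],&123\mapsto[4+3N,\ 2,\ -3N].
\end{array}$$
Each of the three edges of nonzero weight now exchanges two values that lie in adjacent windows.
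\end{example}

\section{Loop Modules}\label{sc:loop}

Fix $i$. Let $V$ be the irreducible $G$-module of highest weight $\omega=\omega_i$, with highest weight vector $m$, and let $M=V[z,z^{-1}]$. For $x=wt_\gamma$, the vector $m_x=\dot xm=z^{-\gamma_i}\dot wm$ spans the weight space of $M$ of weight $x\omega$. With $\ii=\mathfrak b+z\g[z]$ and $\ii^-=\mathfrak b^-+z^{-1}\g[z^{-1}]$, put
$$D(x)=U(\ii)\,m_x,\qquad D^-(x)=U(\ii^-)\,m_x .$$
We add an index $i$ to these symbols when $i$ varies.

Both subspaces are $\widetilde T$-stable. The action of $z^{\pm1}\mathfrak t$ on $m_x$ shows that $zD(x)\subseteq D(x)$ and $z^{-1}D^-(x)\subseteq D^-(x)$. The groups $I$ and $I^-$ act on truncations of $M$ through connected algebraic groups whose Lie algebras are the images of $\ii$ and $\ii^-$. Hence $D^-(x)$ is $I^-$-stable. For the same reason, if $f\in D(x)$, $b\in I$ and $c\in\C[[z]]$, then every homogeneous component of $c\,bf$ lies in $D(x)$.

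\subsection{Extremal vectors and the quantum Bruhat graph.}
The next lemma reads $d(w,w')$ from these modules. For $y=1$ it computes the Poincar\'e--Birkhoff--Witt degrees of extremal vectors, which were studied in~\cite{CF}.

\begin{lemma}\label{lem:key}
For $x=wt_\gamma$ and $y=w't_{\gamma'}$ the following are equivalent:
$$\begin{array}{ll}
{\rm(a)}\ \ \gamma'_i-\gamma_i\ge d(w,w')_i,\qquad\qquad&{\rm(b)}\ \ m_x\in D(y),\\[2pt]
{\rm(c)}\ \ m_y\in D^-(x),&{\rm(d)}\ \ D(y)\cap D^-(x)\ne0.
\end{array}$$
\end{lemma}

\begin{proof}
Give $V$ its contravariant positive definite Hermitian form, and extend it to $M$ so that the copies $z^jV$ are orthogonal. Taking adjoints exchanges $\ii$ and $\ii^-$. So $D(y)$ is orthogonal to $D^-(x)$ if and only if it is orthogonal to $m_x$. Since $m_x$ spans a weight space, this happens if and only if $m_x\notin D(y)$. Symmetrically, it happens if and only if $m_y\notin D^-(x)$. Orthogonal subspaces meet trivially, so (b), (c) and (d) are equivalent.

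(a)$\Rightarrow$(b). As $zD(y)\subseteq D(y)$, it is enough to treat one edge $w\to w'=ws_\alpha$ of weight $\gamma'-\gamma$. Let $k=\langle\omega,\alpha^\vee\rangle$ and let $E$ be a root vector for $w\alpha$. Then $E^k\dot w'm$ is a nonzero multiple of $\dot wm$. If the edge has weight $0$, then $w\alpha>0$ and $E\in\ii$. If it has weight $\alpha^\vee$, we use $zE\in\ii$ instead.

(b)$\Rightarrow$(a). Call $x$ \emph{good} if, for every $y$ with $m_x\in D(y)$, there is $x'\preceq y$ with $x'\omega=x\omega$. It suffices to show that every $x$ is good. Indeed, such an $x'=w''t_{\gamma''}$ has $\gamma''_i=\gamma_i$ and $w''\omega=w\omega$. Then $w''$ is reached from $w$ by edges given by the $s_j$ with $j\ne i$, so $d(w,w'')_i=0$, and (a) follows.

A translation $x=t_\gamma$ is good. If $m_x\in D(y)$, comparing degrees in $z$ gives $k=\gamma'_i-\gamma_i\ge0$. Since $d(1,w')=0$, we may take $x'=t_{\gamma'-k\alpha_i^\vee}$.

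Next let $s=s_a$, and suppose that $sx\succ x$ and that $sx$ is good. We show that $x$ is good. This is clear if $sx\omega=x\omega$, so by~\eqref{eq:sign} we may assume $\langle x\omega,\alpha_a^\vee\rangle>0$. Let $m_x\in D(y)$, and let $y^+$ be the larger of $y$ and $sy$. Then $D(y)\subseteq D(y^+)$. By~\eqref{eq:sign} the lowering operator for $\alpha_a$ kills $m_{y^+}$, so $D(y^+)$ is stable under the copy of $\mathfrak{sl}_2$ attached to $\alpha_a$. Hence $m_{sx}\in D(y^+)$, and there is $x''\preceq y^+$ with $x''\omega=sx\omega$. By~\eqref{eq:sign} we have $sx''\prec x''$. The lifting property gives $sx''\preceq sy^+\preceq y$, and we take $x'=sx''$.

Finally, let $\kappa\in Q^\vee$ be regular dominant. By~\eqref{eq:length}, a reduced word for $t_\kappa w^{-1}$ leads from $x$ to $t_{\gamma+\kappa}$ by simple reflections that each go up in $\preceq$. So $x$ is good.
\end{proof}

\subsection{Evaluation at $z=1$.}
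The following consequence of minimality is what allows us to return from the affine side to the finite side.

\begin{lemma}\label{lem:eval}
Let $(x,y)$ be a minimal pair. Then $zD(y)\cap D^-(x)=0$, and the map $f\mapsto f(1)$ is injective on $D(y)\cap D^-(x)$.
\end{lemma}

\begin{proof}
Since $zD(y)=D(yt_{-\alpha_i^\vee})$, the first claim follows from Lemma~\ref{lem:key}. Write $D(y)=\bigoplus z^jA_j$ and $D^-(x)=\bigoplus z^jA^-_j$ with $A_j,A^-_j\subseteq V$. The $A_j$ increase with $j$, and the first claim says that $A_{j-1}\cap A^-_j=0$. Suppose that $f=\sum_{j\le k}z^jf_j$ lies in $D(y)\cap D^-(x)$ and that $f(1)=0$. Then $f_k=-\sum_{j<k}f_j$ lies in $A_{k-1}\cap A^-_k$, so $f_k=0$. Repeating the argument gives $f=0$.
\end{proof}

\begin{corollary}\label{cor:GP}
Let $X=G/P$ and let $d$ be the image of $d(u,v)$ in $H_2(X)$. Then ${\rm ev}_3$ maps $M_d(u,v)$ birationally onto its image.
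\end{corollary}

\begin{proof}
The space is nonempty, since we can project curves from $G/B$. Its general point is a map $h\colon\PP^1\to X$ with $h(\infty)\in B^-uP/P$ and $h(0)\in BvP/P$, and ${\rm ev}_3$ sends it to $h(1)$. Let $\omega_i$ be a character of $P$. The composite of $h$ with $X\to\PP(V_i)$ is given by a vector $f_i\in M_i$ with degrees from $-d_i$ to $0$.

Near $0$ we can write $h=bvP$ with $b\in I$. Then $f_i=c\,b\,m_y$ for some $c\in\C[[z]]$, where $y=vt_{d(u,v)}$, and so $f_i\in D_i(y)$. The same argument at $\infty$ gives $f_i\in D_i^-(u)$. By Lemma~\ref{lem:eval}, $h(1)$ determines every $f_i$ up to a scalar, and hence determines $h$.
\end{proof}

\section{Tilted Richardson Varieties Imbedded Inside the Affine Flag Variety}\label{sc:imbed}

Fix $u,v\in W$ and a deep $\mu$. Put
$$d=d(u,v),\qquad x=\tilde u=ut_\mu,\qquad y=\tilde v=vt_{\mu+d},\qquad R=R_{x,y}.$$
Let $C=\max_id_i$. We may assume that
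\begin{equation}\label{eq:deep}
\langle\alpha_j,\mu+d(u,w)\rangle>C\qquad\text{for all $j$ and all $w\in[u,v]$.}
\end{equation}
To a point $p=gI$ of $\Fl$ we attach the lattices $L_i(p)=g\,V_i[[z]]$, and for $p\in R$ we set
$$\varphi_i(p)=L_i(p)\cap D_i^-(x).$$

\begin{lemma}\label{lem:line}
The space $\varphi_i(p)$ is a line in $D_i(y)\cap D^-_i(x)$, and $\varphi_i$ is a $\widetilde T$-equivariant morphism from $R$ to $\PP(D_i(y)\cap D^-_i(x))$. Moreover:
\begin{enumerate}
\item if $p=b\tilde wI$ with $b\in I^-$, then $\varphi_i(p)$ is spanned by $b\,m_{\tilde w}$;
\item if $p=b'yI$ with $b'\in I$, then $\varphi_i(p)$ has a generator whose term of lowest degree is $b'(0)\,m_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $i$ on modules. Put $V_>=z^{1-\mu_i}V[[z]]$, and recall that $D^-(x)$ lies in degrees at most $-\mu_i$. For $w\in[u,v]$ we have
$$L(\tilde w)=\bigoplus_\nu z^{-\langle\nu,\mu+d(u,w)\rangle}\,\dot wV_\nu[[z]],$$
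where $V_\nu$ runs over the weight spaces of $V$. By~\eqref{eq:deep}, the summands with $\nu\ne\omega$ lie in $V_>$. Hence
\begin{equation}\label{eq:lattice}
\C[[z]]\,m_{\tilde w}\ \subseteq\ L(\tilde w)\ \subseteq\ \C[[z]]\,m_{\tilde w}+V_> .
\end{equation}
By Lemma~\ref{lem:key}, $z^jm_{\tilde w}\in D^-(x)$ if and only if $j\le0$. So $L(\tilde w)\cap D^-(x)=\C m_{\tilde w}$. Since $D^-(x)$ is $I^-$-stable, this proves (1). Every point of $R$ has the form in (1), so $\varphi_i(p)$ is always a line.

Every point of $R$ can also be written as $p=b'\tilde wI$ with $b'\in I$ and $w\in[u,v]$. By~\eqref{eq:lattice}, a generator $f$ of $\varphi_i(p)$ is the part of degree at most $-\mu_i$ of $c\,b'm_{\tilde w}$, for some $c\in\C[[z]]$. As $m_{\tilde w}\in D(y)$, we get $f\in D(y)$. If $c(0)=0$, then $f\in zD(y)$, contrary to Lemma~\ref{lem:eval}. This proves (2).

Finally, all the lattices $L(p)$ lie in $L_0=z^{-\mu_i-d_i}V[[z]]$, and the quotients $L_0/L(p)$ form a vector bundle on $R$. The line $\varphi_i(p)$ is the kernel of $D^-(x)\cap L_0\to L_0/L(p)$. This is a bundle map of constant rank on a reduced variety, so its kernel is a subbundle. Equivariance is clear.
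\end{proof}

\begin{lemma}\label{lem:weights}
Let $w\in[u,v]$. Every weight of $\widetilde T$ on the Zariski tangent space of $R$ at $\tilde w$ lies in the convex cone
$$\sigma=\{-w\kappa+k\delta:\ \kappa\in\textstyle\sum_j\R_{\ge0}\alpha_j,\ \ |k|\le C\,{\rm ht}(\kappa)\}.$$
\end{lemma}

\begin{proof}
Consider first a $\widetilde T$-stable curve in $R$ joining $\tilde w$ to $\tilde w'$. The element $\tilde w'\tilde w^{-1}$ is a reflection. So $w'=ws_\beta$ and $d(u,w')-d(u,w)=j\beta^\vee$ for some $\beta\in\Phi^+$ and $j\in\Z$, and the tangent weight at $\tilde w$ has the form $\pm w\beta\pm j\delta$. Both $d(u,w)$ and $d(u,w')$ lie between $0$ and $d$, so $|j|\le C$.

By Lemmas~\ref{lem:eval} and~\ref{lem:line}, evaluating the $\varphi_i$ at $z=1$ gives a $T$-equivariant morphism $R\to G/B\subseteq\prod\PP(V_i)$. It sends $\tilde w$ to $wB$ and $\tilde w'$ to $w'B$, so it is not constant on our curve. The tangent weights of $G/B$ at $wB$ lie in $-w\Phi^+$. Hence the finite part of the weight of the curve is $-w\beta$, and this weight lies in $\sigma$.

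We pass from curves to the tangent space by a standard argument. Let $A$ be the coordinate ring of a contracting affine neighborhood of $\tilde w$. Its weights generate a pointed polyhedral cone. For an extremal ray of this cone, the weight spaces off the ray span an ideal. The quotient is isomorphic to a subring of $A$, so it is reduced, and it is larger than $\C$. It therefore defines a closed subvariety of positive dimension, on which $\widetilde T$ acts through a torus of rank one. An orbit closure in it is a curve through $\tilde w$ whose tangent weight is opposite to the ray. So every weight of $A$ lies in $-\sigma$. In particular this holds for the weights of the cotangent space.
\end{proof}

\begin{lemma}\label{lem:closed}
The map $\varphi=(\varphi_i)_i$ is a closed imbedding.
\end{lemma}

\begin{proof}
We first show that its differential at $\tilde w$ is injective. If not, its kernel contains a weight vector. We can represent that vector by $\xi={\rm Ad}(\tilde w)(z^k\eta)$, where $\eta\in\g$ is a nonzero $T$-weight vector, and either $k<0$, or $k=0$ and $\eta$ has negative weight.

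Along this tangent vector, over $\C[\epsilon]/(\epsilon^2)$, the line $\varphi_i$ is constant and is contained in the lattice $(1+\epsilon\xi)L_i(\tilde w)[\epsilon]$. Hence $\xi\,m_{\tilde w}\in L_i(\tilde w)$. That is, $z^k\eta\,m_i\in V_i[[z]]$ for every $i$.

If $k<0$, then $\eta$ kills all the highest weight vectors $m_i$, so it is a root vector for a positive root $\beta$. The weight of $\xi$ then has finite part $w\beta$ and is not in $\sigma$. If $k=0$, the weight of $\xi$ is $-w\beta+\langle\beta,\mu+d(u,w)\rangle\delta$ for some $\beta\in\Phi^+$, and by~\eqref{eq:deep} it is not in $\sigma$. Both cases contradict Lemma~\ref{lem:weights}.

The ramification locus of $\varphi$ is thus a closed $\widetilde T$-stable set without fixed points. By Borel's fixed point theorem it is empty. So the diagonal is open and closed in the fiber product of $\varphi$ with itself. Its complement has no fixed points either, because $\varphi$ separates the $\tilde w$. Thus $\varphi$ is proper, unramified and injective, and the lemma follows.
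\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $u,v\in W$ and let $\mu$ be deep. The rule
$$\Theta(b\,\tilde w\,I)=b(1)\,wB\qquad(b\in I^-,\ w\in[u,v])$$
defines a $T$-equivariant isomorphism
$$\Theta\colon R_{\,ut_\mu,\ vt_{\mu+d(u,v)}}\longrightarrow\T_{u,v}.$$
For $w\le_uw'$ in $[u,v]$, it maps $R_{\tilde w,\tilde w'}$ onto $\T_{w,w'}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:line}(1), $\Theta$ is the composite of $\varphi$ with evaluation at $z=1$. By Lemmas~\ref{lem:eval} and~\ref{lem:closed}, it is a well defined closed imbedding of $R$ into $G/B$.

Let $p=bxI=b'yI$ be a point of $R^\circ_{x,y}$, with $b\in I^-$ and $b'\in I$. Let $h_p\colon\PP^1\to G/B$ be the curve $z\mapsto b(z)uB$. Its image in $\PP(V_i)$ is given by the vector $b\,m_x$, which has no zero on $\C^*$. The highest term of this vector is $b(\infty)m_x$, in degree $-\mu_i$. By Lemma~\ref{lem:line}(2), its lowest term is a nonzero multiple of $b'(0)m_y$, in degree $-\mu_i-d_i$. Therefore $h_p$ has degree $d$, and
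$$h_p(\infty)\in X^u,\qquad h_p(0)\in X_v,\qquad h_p(1)=\Theta(p).$$
This shows that $\Theta(R)\subseteq\T_{u,v}$. Now $\dim R=\ell(u,v)$, while $\T_{u,v}$ is irreducible of dimension at most $\ell(u,v)$ by Proposition~\ref{prop:GW}. So the two are equal. For the last claim, apply this to the minimal pair $(\tilde w,\tilde w')$, for which $\Theta$ is given by the same rule.
\end{proof}

\begin{corollary}\label{cor:sing}
In every Lie type, $\T_{u,v}$ is normal, Cohen--Macaulay and log Fano, with rational singularities. The map ${\rm ev}_3\colon M_{d(u,v)}(u,v)\to\T_{u,v}$ is birational, and $R({\rm ev}_3)_*\mathcal O=\mathcal O_{\T_{u,v}}$. Hence, for every vector bundle $\mathcal E$ on $G/B$,
$$\chi\big(M_{d(u,v)}(u,v),\,{\rm ev}_3^*\mathcal E\big)=\chi(\T_{u,v},\mathcal E).$$
\end{corollary}

\begin{proof}
The first sentence follows from Theorems~\ref{thm:KS} and~\ref{thm:main}. The map is birational by Corollary~\ref{cor:GP}. Its source and target both have rational singularities, which gives the direct image. The last formula is the projection formula.
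\end{proof}

\begin{remark}
The lattices $L_i(p)$ depend only on the image of $p$ in the affine Grassmannian. So $\T_{u,v}$ imbeds there as well, and in type $A$ its fixed points become affine Grassmannian permutations, as in~\cite{BB}. The degree must be minimal. For $SL_2$ with $u=v=1$ and $d=\alpha^\vee$, the curve neighborhood is $\PP^1$, while the affine Richardson variety is a surface.
\end{remark}

\section{Total Positivity}\label{sc:tnn}

\subsection{The nonnegative part.}
Fix Chevalley generators of the loop algebra that are defined over $\R$. Let $F_a$ be the lowering generator for $\alpha_a$, let $\y_a(t)=\exp(tF_a)$, and let $\dot s_a$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the corresponding $SL_2$. Lusztig's nonnegative part $\Fl^{\ge0}$ is the closure of the set of points $gI$, where $g$ is a product of elements $\y_a(t)$ with $t\ge0$. It is stable under these elements and under the $\alpha_a^\vee(t)$ with $t>0$. Put $R^{\ge0}_{x,y}=R_{x,y}\cap\Fl^{\ge0}$ and $R^{>0}_{x,y}=R^\circ_{x,y}\cap\Fl^{\ge0}$.

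\begin{theorem}[\cite{BH21,BH24}]\label{thm:BH}
Let $x\le y$ in $\Waf$.
\begin{enumerate}
\item The space $R^{\ge0}_{x,y}$ is a regular CW complex homeomorphic to a closed ball of dimension $\ell(y)-\ell(x)$. Its cells are the $R^{>0}_{x',y'}$ with $x\le x'\le y'\le y$.
\item Let $s=s_a$ with $sy<y$. If $x\le sy$, then $R^{>0}_{x,y}=\y_a(\R_{>0})\,R^{>0}_{x,sy}$. Otherwise $sx<x$ and $R^{>0}_{x,y}=\dot s\,R^{>0}_{sx,sy}$.
\end{enumerate}
\end{theorem}

Part (2) is the Kac--Moody form of the Marsh--Rietsch parametrization~\cite{MR}. Since $\Theta$ is defined over $\R$, part (1) and Theorem~\ref{thm:main} give the following.

\begin{corollary}\label{cor:ball}
The set $\T^{\ge0}_{u,v}=\Theta(R^{\ge0}_{\tilde u,\tilde v})\subseteq\T_{u,v}(\R)$ is a regular CW complex homeomorphic to a closed ball of dimension $\ell(u,v)$. Its closed cells are its intersections with the $\T_{w,w'}$, for $w\le_uw'$ in $[u,v]$.
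\end{corollary}

\subsection{Windows in type $A$.}
From now on $G=SL_n$. Our aim is to describe $\T^{\ge0}_{u,v}$ without mentioning $\Fl$. With $e_j$ as in Example~\ref{ex:two}, we take $F_ae_j=e_{j+1}$ for $j\equiv a \pmod n$, and $F_ae_j=0$ otherwise. The module $M_k=(\bigwedge^k\C^n)[z,z^{-1}]$ has the basis
$$e_J=e_{j_1}\wedge\dots\wedge e_{j_k},\qquad j_1<\dots<j_k<j_1+n .$$
A line in $M_k$ is \emph{nonnegative} if it has a generator with nonnegative real coordinates in this basis. Multiplication by $(-1)^{k-1}z$ permutes the basis.

Each $F_a$ sends a basis vector to zero or to another basis vector. If $F_ae_J=e_{J'}$, we call $e_J$ an \emph{$a$-source} and $e_{J'}$ its \emph{$a$-target}. In that case $\dot s_ae_J=e_{J'}$ and $\dot s_ae_{J'}=-e_J$. The other basis vectors are fixed by $\dot s_a$.

For $0\le r<n$, the \emph{window} $\mathcal W_r$ is the span of $e_{r+1},\dots,e_{r+n}$. Evaluation at $z=1$ identifies it with $\C^n$, with the basis listed in the order $r+1<\dots<n<1<\dots<r$. Let $\le^r$ be the resulting componentwise order on $k$-subsets, and write $u[k]=\{u(1),\dots,u(k)\}$. The shifts $r$ in the next lemma are those used in~\cite{GGG1}.

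\begin{lemma}\label{lem:window}
Let $(x,y)$ be a minimal pair with finite parts $u$ and $v$.
\begin{enumerate}
\item For each $k<n$ there is an $r$ such that $u[k]\le^rv[k]$ and $u[k+1]\le^rv[k+1]$.
\item If $u[k]\le^rv[k]$, then, after multiplication by a power of $z$, the space $D_k(y)\cap D_k^-(x)$ lies in $\bigwedge^k\mathcal W_r$. It involves only subsets $J\le^rv[k]$, and $m_y$ corresponds to $v[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u[k]\le^rv[k]$ exactly when $r$ minimizes
$$g_k(r)=|u[k]\cap[1,r]|-|v[k]\cap[1,r]|.$$
The difference $g_{k+1}-g_k$ takes at most two values, and they are consecutive integers. Two integer functions with this property have a common minimizer. This proves (1).

For (2), shift by a power of $z$ so that $m_y\in\bigwedge^k\mathcal W_r$. Let $e_U$ be the basis vector of $\bigwedge^k\mathcal W_r$ corresponding to $u[k]$. The space $(\bigwedge^k\mathcal W_r)[z]$ is $\ii$-stable, so it contains $D_k(y)$. The intersection of $D_k(y)$ with $\bigwedge^k\mathcal W_r$ is spanned by the subsets $J\le^rv[k]$. So $z^je_U\in D_k(y)$ if and only if $j\ge0$. By Lemma~\ref{lem:key} and minimality, $m_x$ is a multiple of $e_U$. Hence $D_k^-(x)\subseteq(\bigwedge^k\mathcal W_r)[z^{-1}]$, and (2) follows.
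\end{proof}

Inside one window we need an elementary fact. Its first part is a form of the bridge removal used for positroids~\cite{Lam}. Let $U\subseteq\R^n$ be a subspace with nonnegative Pl\"ucker coordinates $\Delta_J$. Write $U$ as the row space of a matrix of full rank with columns $c_1,\dots,c_n$. The largest subset with a nonzero coordinate is $Y(U)=\{j: c_j\notin\langle c_{j+1},\dots,c_n\rangle\}$. Fix $i<n$, abbreviate $i'=i+1$, and write $Ji$ for $J\cup\{i\}$. Put
$$\tau(U)=\min\{\Delta_{Ji'}/\Delta_{Ji}:\ i,i'\notin J,\ \Delta_{Ji}\ne0\}\in[0,\infty],$$
where the minimum of the empty set is $\infty$.

\begin{lemma}\label{lem:ratio}
Let $U\subset U'$ have consecutive dimensions and nonnegative Pl\"ucker coordinates $\Delta$ and $\Delta'$.
\begin{enumerate}
\item If $Y(U)=Ji'$ with $i\notin J$, then $\tau(U)=\Delta_{Ji'}/\Delta_{Ji}$.
\item If $i,i'\notin Y(U)$, then $\tau(U)\ge\tau(U')$.
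\item If $i,i'\in Y(U')$, then $\tau(U')\ge\tau(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\langle c_j:j>i'\rangle$. We call $\Delta_{Ki'}/\Delta_{Ki}$ the ratio of $K$.

(1) Here $c_{i'}\notin S$ and $c_i\equiv\lambda c_{i'}$ modulo $S$ for some $\lambda$. So $\Delta_{Ki}=\lambda\Delta_{Ki'}$ whenever the span of the columns in $K$ contains $S$. This applies to $K=J$. If $\tau(U)=\infty$, then $\Delta_{Ji}=0$ and we are done.

Otherwise choose $K$ that attains $\tau(U)$ and has as few elements below $i$ as possible. Let $S_K$ be the span of the $c_j$ with $j\in K$ and $j>i'$. It is enough to show that $S_K=S$. Suppose that $c_j\notin S_K$ for some $j>i'$. For $l\in K$ with $l<i$, put $H=K\setminus\{l\}$. Then
$$\Delta_{Ki'}\,\Delta_{Hij}=\Delta_{Ki}\,\Delta_{Hi'j}+\Delta_{Kj}\,\Delta_{Hii'}.$$
If $\Delta_{Hij}\ne0$, then the ratio of $Hj$ is at most that of $K$, contrary to our choice. So $\Delta_{Hij}=0$ for all such $l$, and by Cramer's rule $c_j\in S_K+\R c_i$. It follows that $c_i\in S$ and $\Delta_{Kj}\ne0$. The relation now forces $\Delta_{Hii'}=0$ for all such $l$. So $c_{i'}\in S_K+\R c_i\subseteq S$, a contradiction.

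(2) Let $i,i'\notin K$ and $\Delta_{Ki}\ne0$. As $c_i\in S$, there is $j>i'$ with $\Delta_{Kj}\ne0$. We use the incidence relation
$$\Delta_{Ki'}\,\Delta'_{Kij}=\Delta_{Ki}\,\Delta'_{Ki'j}+\Delta_{Kj}\,\Delta'_{Kii'}.$$
If $\Delta'_{Kij}\ne0$, then the ratio of $Kj$ in $U'$ is at most that of $K$ in $U$. Otherwise $\Delta'_{Kii'}=0$. The set $Ki$ extends to a basis $Kil$ of the matroid of $U'$, and $l\ne i'$. The incidence relation for $i,i',l$ then shows that $Kl$ and $K$ have the same ratio.

(3) Take orthogonal complements, change the sign of every other coordinate, and reverse the order of the coordinates. This preserves nonnegativity and turns (3) into (2).
\end{proof}

\begin{theorem}\label{thm:plucker}
Let $u,v\in\mathcal S_n$, and for each $k$ choose $r_k$ with $u[k]\le^{r_k}v[k]$. A flag $U_\bullet\in\T_{u,v}$ lies in $\T^{\ge0}_{u,v}$ if and only if, for every $k$, the Pl\"ucker coordinates of $U_k$ in the ordered basis $e_{r_k+1},\dots,e_n,e_1,\dots,e_{r_k}$ are nonnegative up to a common scalar. In particular, these flags form a regular CW complex homeomorphic to a closed ball.
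\end{theorem}

\begin{proof}
By Lemma~\ref{lem:window}(2), we must show that $p\in\Fl^{\ge0}$ if and only if all the lines $\varphi_k(p)$ are nonnegative. By Lemma~\ref{lem:line}(1) these lines do not depend on the minimal pair used to define them. So we may assume that $p\in R^\circ_{x,y}$, where $(x,y)$ is a minimal pair with deep translation parts, whose finite parts we again call $u$ and $v$. If $x=y$, both conditions hold. Otherwise we reduce the claim for $p$ to the claim for another point $p'$.

Take $s=s_a$ with $sy<y$, and let $x^-$ be the smaller of $x$ and $sx$. By the lifting property, $x'\preceq y$ is equivalent to $sx'\preceq y$ for every $x'$. So $(x^-,y)$ is also a minimal pair. Both $R_{x^-,y}$ and the $D_k^-(x^-)$ are stable under the $SL_2$ attached to $\alpha_a$. Hence $\varphi$ is equivariant for this group on $R_{x^-,y}$. Since $IyI=IsI\cdot syI$, we can write
$$p=\y_a(t)\,p'\ \ (t\in\C^*)\qquad\text{or}\qquad p=\dot s\,p',$$
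where $p'\in R^\circ_{x',sy}$ and $x'\in\{x,sx\}$.

\smallskip\noindent{\it Suppose that $p\in\Fl^{\ge0}$.}
By Theorem~\ref{thm:BH}(2) we can take $p'\in\Fl^{\ge0}$, with $t>0$ in the first case, and with $sx<x$ and $x\not\le sy$ in the second. Assume that $\varphi(p')$ is nonnegative. In the first case $\varphi(p)$ is clearly nonnegative too.

In the second case every $w\in[sx,sy]$ has $sw>w$, since otherwise the lifting property would give $x\le w\le sy$. A basis vector that occurs in $\varphi_k(p')$ is a limit of torus translates of $\varphi_k(p')$. It is therefore the image of a fixed point $w\in[sx,sy]$, and by~\eqref{eq:sign} it is not an $a$-target. So $\varphi(p)=\dot s\varphi(p')$ is nonnegative.

\smallskip\noindent{\it Suppose that $\varphi(p)$ is nonnegative.}
For each $a$-source that occurs in $\varphi_k(p)$, divide the coordinate of its target by its own coordinate. Let $\tau_k\in[0,\infty]$ be the least of these quotients. Since $sy<y$, the residue $a+1$ precedes the residue $a$ in $v$, say in positions $k_0<k_1$. We claim that
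$$\tau_1\ge\dots\ge\tau_{k_0},\qquad\tau_{k_1-1}\le\dots\le\tau_{n-1},$$
and that, for $k_0\le k<k_1$, $\tau_k$ is the quotient of the coordinates of $\varphi_k(p)$ in weights $y\omega_k$ and $sy\omega_k$.

To see this, put two consecutive levels in one window $\mathcal W_r$ by Lemma~\ref{lem:window}. They become nested subspaces with nonnegative coordinates. By Lemma~\ref{lem:line}(2), their largest subsets are given by $v$. If $r\not\equiv a$, the claims are those of Lemma~\ref{lem:ratio}. If $r\equiv a$, a source contains the last index of the window and not the first. At each level the largest subset either omits the last index or contains the first, and then so does every subset below it. So no source occurs, and all the quantities involved are $\infty$. This proves the claim.

For $k_0\le k<k_1$, the line $\varphi_k(p')$ has a nonzero coordinate in weight $sy\omega_k$ and none in weight $y\omega_k$. If $p=\y_a(t)p'$, it follows that $t=\min_k\tau_k$. So $t>0$, and $\varphi(p')=\y_a(-t)\varphi(p)$ is nonnegative. If $p=\dot sp'$, it follows that all $\tau_k$ are $\infty$. Then $\varphi(p)$ involves no sources, so $\varphi(p')$ is nonnegative and involves no targets. In this case
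$$p=\lim_{\epsilon\to0^+}\alpha_a^\vee(\epsilon)\,\y_a(\epsilon)\,p',$$
as one checks after applying the closed imbedding $\varphi$. In both cases $p'\in\Fl^{\ge0}$ implies $p\in\Fl^{\ge0}$.

\smallskip\noindent{\it The reduction terminates.}
Each step replaces $(x,y)$ by $(x',sy)$. This shortens the interval unless $x'=sx<x$. Fix a regular dominant $\kappa\in Q^\vee$. By~\eqref{eq:length}, a reduced word for $t_{-v\kappa}$ gives $\langle2\rho,\kappa\rangle$ successive choices of $s$, which lower $y$ to $yt_{-\kappa}$. If the interval never gets shorter during these steps, then $x$ is replaced by $t_{-v\kappa}x$, and its length also drops by $\langle2\rho,\kappa\rangle$. This means that $\langle2\rho,u^{-1}v\kappa\rangle=\langle2\rho,\kappa\rangle$. Hence $u=v$, and $x=y$ by minimality. So we reach $x=y$ after a number of steps bounded in terms of $n$. If $\mu$ is deep enough, all the pairs met along the way have deep translation parts.
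\end{proof}

\begin{example}
In Examples~\ref{ex:one} and~\ref{ex:two} we have $\tilde v=s_0s_2\tilde u$, and the top cell consists of the points $p=\y_0(b)\y_2(a)\tilde uI$ with $a,b>0$. Up to powers of $z$, the two lines of $\varphi(p)$ are spanned by
$$e_2+ae_3+ab\,e_4\qquad\text{and}\qquad e_2\wedge(e_3+b\,e_4).$$
Both come from the window $\mathcal W_1$. Setting $z=1$ replaces $e_4$ by $e_1$. So $\T_{231,123}$ is the surface of flags with $e_2\in U_2$, and its nonnegative part is a square with vertices $231$, $321$, $123$ and $213$. In the usual order the coordinates $\Delta_{12}=-b$ and $\Delta_{23}=1$ of $U_2$ have opposite signs. In the order $2<3<1$ both are positive.
\end{example}

\end{document}
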